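\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rational approximations to cube roots]
{Rational approximations to $\sqrt[3]{a/b}$: a shorter proof of Voutier's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We shorten the proof of Voutier's effective irrationality measure for
$\sqrt[3]{a/b}$, keeping all of its constants. An exact identity expresses the
normalising factor of the hypergeometric approximations through Chebyshev's
function $\psi$, so that primes in arithmetic progressions are not needed.

The constant $10^{40}$ in the theorem still requires one finite check. We give a
thirteen-line program for it. We have not run the program, but we show that its
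outcome follows from a computation already published by Voutier. Without the
check, our proof gives the same exponent with a larger explicit constant.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the hypergeometric method for cube roots of
rational numbers. Baker \cite{Baker} used it to prove that
\[
\left| 2^{1/3}-\frac{p}{q} \right| > \frac{10^{-6}}{|q|^{2.955}}
\]
whenever $p$ and $q \neq 0$ are integers. One specialises the Pad\'e approximants
to $z^{1/3}$ at a rational point near $1$ and clears denominators. The strength of
the result is governed by the cost of this last step.

Chudnovsky \cite{Chud} determined that cost asymptotically. For the $r$-th
approximant its logarithm is about $\pi\sqrt{3}\,r/6=(0.9068\ldots)r$, and for
$2^{1/3}$ this leads to the exponent $2.4297\ldots+\epsilon$. Explicit versions
were given by Easton \cite{Easton} and Bennett \cite{Benn1,Benn2}, among others.
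Voutier \cite{Vout1} came very near the limit, with $0.911$ in place of
$0.9068\ldots$, and deduced that
\[
\left| 2^{1/3}-\frac{p}{q} \right| > \frac{0.25}{|q|^{2.4325}}.
\]

His proof follows the primes congruent to $2 \bmod 3$ through the denominators,
treating small primes, large primes and the prime $3$ separately. It needs new
estimates for primes in progressions, obtained from zeros of Dirichlet
$L$-functions and a sieve up to $10^{12}$, as well as a five-part computation for
$r \leq 2\cdot 10^{8}$. His later treatment of general roots \cite{Vout2} also
relies on primes in progressions.

Our aim is a shorter route to the main theorem of \cite{Vout1}. As in
\cite[Lemma~3.2]{Benn1}, we normalise the approximants so that a common factor has
to be removed from their numerators. We define such a factor $G_r$ by a single rule
for all prime powers, including the powers of $3$. It then satisfies
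\begin{equation}
\label{eq:identity}
\log \frac{(3r+1)!}{r!^{3}\,G_r^{2}}
=\psi(x)-\psi(x/2)+\psi(x/4)-\psi(x/5)+\cdots, \qquad x=3r+1.
\end{equation}
Factorial ratios have been used in this way since Chebyshev, but we have not seen
\eqref{eq:identity} applied to this problem. It reduces the estimate for large $r$
to a few lines and two published bounds for $\psi$ \cite{Buthe,BKLNW}, which are
themselves computer-assisted. The rest of the argument also becomes shorter. It
needs no lower bounds for denominators or remainders, no optimisation over $a$ and
$b$, and no separate treatment of small $q$ or large exponents.

We have not succeeded in removing computation altogether. The constant $10^{40}$
depends on an inequality for $G_r$ with $r \leq 1.2\cdot 10^{8}$, which is decided
by the short sieve printed in Section~4. \emph{We have not executed that program.}
Our assurance that the inequality holds comes from the numerical maximum reported
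in \cite{Vout1}, as we explain there. Nothing else from \cite{Vout1} is used, and
Corollary~\ref{cor:free} records what we prove without this step.

The results are stated in Section~2. Section~3 deals with $G_r$ and proves
\eqref{eq:identity}, and Section~4 draws the numerical consequences. The
approximations are estimated in Section~5. Section~6 recalls a standard diophantine
lemma, and the proof is completed in Section~7.

\section{Results}

\begin{theorem}[Voutier {\cite[Theorem~2.1]{Vout1}}]
\label{thm:main}
For integers $a>b>0$, put $d=\min\left(v_3(a-b),3/2\right)$, where $v_p$ is the
$p$-adic valuation, and
\[
E=e^{-0.911}3^{d}\left(\sqrt{a}-\sqrt{b}\right)^{-2}, \qquad
Q=e^{0.911}3^{-d}\left(\sqrt{a}+\sqrt{b}\right)^{2}.
\]
Suppose that $E>1$ and let $\kappa=\log Q/\log E$. Then any integers $p$ and
$q\neq 0$ satisfy
\[
\left| (a/b)^{1/3}-\frac{p}{q} \right|
> \frac{1}{10^{40(\kappa+1)}\,a\,|q|^{\kappa+1}}.
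\]
\end{theorem}

For an integer $r \geq 0$, let $G_r$ be the product of $p$ over all prime powers
$n=p^{i}$, $i \geq 1$, such that
\begin{equation}
\label{eq:counted}
\lfloor (3r+1)/n \rfloor \equiv 2 \bmod 3,
\end{equation}
and put $H_r=3^{3r/2}/G_r$. Theorem~\ref{thm:main} will follow from part~(b) of the
next result.

\begin{theorem}
\label{thm:H}
Let $r$ be a positive integer.

\noindent
{\rm (a)} We have $H_r<10^{34999}e^{0.911r}$. If $r \geq 1.2\cdot 10^{8}$, then
$H_r<e^{0.911r}$.

\noindent
{\rm (b)} We have $H_r \leq 10^{39}\sqrt{r}\,e^{0.911r}$.
\end{theorem}

Only part~(b) involves the finite check. Part~(a) alone gives the following.

\begin{corollary}
\label{cor:free}
Independently of the finite check, Theorem~$\ref{thm:main}$ holds as stated when
$\log|q| \geq 1.2\cdot 10^{8}\log E$, and it holds for all $q \neq 0$ if $10^{40}$
is replaced by $10^{35000}$.
\end{corollary}

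\section{Arithmetic Properties of Hypergeometric Polynomials}

Let $A_r(\nu)$ be the coefficient of $z^{r}$ in $(1+az)^{r+\nu}(1+bz)^{r-\nu}$, and
put
\[
X_r=A_r(1/3), \qquad Y_r=A_r(-1/3).
\]
These are the classical approximants in homogeneous form; for instance,
$X_r=\binom{r-1/3}{r}b^{r}\,{}_2F_1(-r,-r-1/3;2/3;a/b)$. Expanding directly, and
then again after writing $1+az=(1+bz)+(a-b)z$, we get
\begin{equation}
\label{eq:expand}
A_r(\nu)=\sum_{k+l=r}\binom{r+\nu}{k}\binom{r-\nu}{l}a^{k}b^{l}
=\sum_{k+l=r}\binom{r+\nu}{k}\binom{r+l}{l}(a-b)^{k}b^{l}.
\end{equation}

\medskip
\noindent
{\bf Notations.} When a prime power $n$ is under discussion, $\bar{r}$ and
$\bar{l}$ denote the least non-negative residues of $r$ and $l$ modulo $n$. Since
\begin{equation}
\label{eq:floor}
\lfloor (3r+1)/n \rfloor-3\lfloor r/n \rfloor
=\lfloor (3\bar{r}+1)/n \rfloor \in \{0,1,2\},
\end{equation}
condition \eqref{eq:counted} is equivalent to $3\bar{r}+1 \geq 2n$.

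\begin{lemma}
\label{lem:div}
Let $k,l \geq 0$ with $k+l=r$, and let $c=\binom{r\pm 1/3}{k}\binom{r+l}{l}$, with
either sign. Then $v_p(c) \geq v_p(G_r)$ for every prime $p \neq 3$, and
$v_3(c) \geq v_3(G_r)-3k/2$.
\end{lemma}

\begin{proof}
Fix a prime $p$. By Legendre's formula, $v_p\binom{r+l}{l}$ is the number of powers
$n$ of $p$ with $\bar{r}+\bar{l} \geq n$. Call a power $n$ of $p$ \emph{missed} if
$3\bar{r}+1 \geq 2n$ but $\bar{r}+\bar{l}<n$. In that case
\begin{equation}
\label{eq:missed}
3\bar{l} \leq 3(n-1-\bar{r}) \leq n-2.
\end{equation}
It is enough to show that the factor
\[
\binom{r\pm 1/3}{k}=\frac{1}{3^{k}k!}\prod_{l<j\leq r}(3j\pm 1)
\]
makes up for the missed powers.

Suppose that $p \neq 3$. The valuation of this factor is
$\sum_n\left(M_n-\lfloor k/n \rfloor\right)$, where $n$ runs over the powers of $p$
and $M_n$ counts the $j$ in $(l,r]$ with $n \mid 3j\pm 1$. These $j$ lie in a single
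class $j_0 \bmod n$, with $0 \leq j_0<n$, so every summand is non-negative. As
$3j_0\pm 1$ equals $n$ or $2n$, we have $n-1 \leq 3j_0 \leq 2n+1$. If $n$ is missed,
then \eqref{eq:missed} and $3\bar{r}+1 \geq 2n$ give $\bar{l}<j_0 \leq \bar{r}$. So
$M_n=\lfloor k/n \rfloor+1$ for each missed $n$, as required.

Now let $p=3$. The valuation of the factor is $-k-v_3(k!)=-3k/2+s/2$, where $s$ is
the sum of the ternary digits of $k$. If $n$ is missed, then in the place of value
$n/3$ the digit of $r$ is $2$ and, by \eqref{eq:missed}, that of $l$ is $0$. We can
pass from $l$ to $r$ by adding $s$ powers of $3$, one at a time. Each addition
raises one digit by $1$ and raises no other. Hence at most $s/2$ powers are missed.
\end{proof}

It follows that
\begin{equation}
\label{eq:pq}
p_r=\frac{3^{\lfloor (3/2-d)r \rfloor}}{G_r}X_r
\quad\text{and}\quad
q_r=\frac{3^{\lfloor (3/2-d)r \rfloor}}{G_r}Y_r
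\end{equation}
are integers. Indeed, after division by $G_r$, each term of the second sum in
\eqref{eq:expand} is integral away from $3$, and its $3$-adic valuation is an
integer not less than $-(3/2-d)k \geq -(3/2-d)r$. The multiplier in \eqref{eq:pq} is
at most $3^{-dr}H_r$.

Let $\Lambda$ be von Mangoldt's function, $\psi(x)=\sum_{n\leq x}\Lambda(n)$, and
let $\chi$ be the non-principal character modulo $3$. Put
\[
F(x)=\sum_{k\geq 1}\chi(k)\psi(x/k).
\]

\begin{lemma}
\label{lem:identity}
Identity \eqref{eq:identity} holds, and $2\log H_r<F(3r+1)+0.23$.
\end{lemma}

\begin{proof}
Let $x=3r+1$ and let $e_n$ be the integer in \eqref{eq:floor}. Legendre's formula
gives
\[
\log\frac{(3r+1)!}{r!^{3}}=\sum_{n}e_n\Lambda(n).
\]
The terms with $e_n=2$ add up to $2\log G_r$. We have $e_n=1$ exactly when
$x/(3j+2)<n\leq x/(3j+1)$ for some $j \geq 0$, so these terms add up to $F(x)$. This
is \eqref{eq:identity}. Consequently
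\[
e^{F(x)}H_r^{-2}=\frac{(3r+1)!}{27^{r}r!^{3}}
=\prod_{j=1}^{r}\left(1-\frac{1}{9j^{2}}\right)>1-\frac{\pi^{2}}{54}>e^{-0.23}.
\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:H}}

(a) B\"uthe \cite[Theorem~2]{Buthe} proved that $|\psi(y)-y| \leq 0.94\sqrt{y}$ for
$11<y\leq 10^{19}$. For $y \geq 10^{19}$ we have
$|\psi(y)-y| \leq 1.94\cdot 10^{-8}y$, by \cite[Theorem~2]{BKLNW} with the tabulated
value $\varepsilon(19\log 10)=1.93378\cdot 10^{-8}$. Thus
\begin{equation}
\label{eq:psi}
|\psi(y)-y| \leq 0.94\sqrt{y}+2\cdot 10^{-8}y \qquad (y>11).
\end{equation}

The non-zero terms of $F(x)$ alternate in sign and do not increase in size. As
$\chi(700)=1$, stopping at $k=700$ gives an upper bound. We have
$\sum_{k\leq 700}1/k<8$ and
\begin{gather*}
\sum_{k\leq 700}\frac{\chi(k)}{k}
=\frac{\pi}{3\sqrt{3}}+\sum_{j\geq 234}\frac{2}{9j^{2}-1}
<\frac{\pi}{3\sqrt{3}}+\frac{2}{9\cdot 233.5}<0.605552, \\
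\sum_{k\leq 700}\frac{|\chi(k)|}{\sqrt{k}}
<\frac{2}{3}\int_{0}^{702}\frac{dt}{\sqrt{t}}<35.4,
\end{gather*}
the last by convexity on each interval $[3j,3j+3]$. So \eqref{eq:psi} yields
\begin{equation}
\label{eq:F}
F(x)<0.60556\,x+33.3\sqrt{x} \qquad (x>7700).
\end{equation}

Take $x=3r+1$ and apply Lemma~\ref{lem:identity}. If $r \geq 1.2\cdot 10^{8}$, then
$33.3\sqrt{x}<0.00176x$, and hence
\[
2\log H_r<0.60732(3r+1)+0.23<1.822r.
\]
For any $x>7700$, we get
\[
2\log H_r-1.822r<33.3\sqrt{x}-0.00177x+1<157000<2\log 10^{34999}.
\]
For $x \leq 7700$, the trivial bound $H_r \leq 3^{3r/2}$ suffices. This proves (a).

\medskip
(b) By (a), only the range $r \leq N=1.2\cdot 10^{8}$ remains. Here we need the
finite statement
\begin{equation}
\label{eq:check}
\log G_r \geq \left(\tfrac{3}{2}\log 3-0.911\right)r-\tfrac{1}{2}\log r-39\log 10
\qquad (1 \leq r \leq N).
\end{equation}
As $r$ increases, a prime power $n$ begins to contribute to $G_r$ when
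$r \equiv \lfloor (2n+1)/3 \rfloor \bmod n$, and ceases to contribute when
$r \equiv 0 \bmod n$. Only $n<2N$ can occur. So \eqref{eq:check} is tested by the
following C program, which uses about $1.2$~GB of memory.

{\small
\begin{verbatim}
#include <math.h>
#include <stdio.h>
#define N 120000000LL
static long long w[N+1], p, n, r, L, s;  static char c[2*N];
int main(void) {
  for (p = 2; p < 2*N; p++) if (!c[p]) {
    for (n = p*p; n < 2*N; n += p) c[n] = 1;
    L = (long long)(1e9*log(p)) - 1;
    for (n = p; n < 2*N; n *= p) {
      for (r = (2*n+1)/3; r <= N; r += n) w[r] += L;
      for (r = n; r <= N; r += n) w[r] -= L; } }
  for (r = 1; r <= N; r++) { s += w[r];
    if (s < 736918434*r - 5e8*log(r) - 89.8e9) puts("fail"); } }
\end{verbatim}
}

The sums are formed exactly in $64$-bit integers, and at the $r$-th step of the last
loop we have $s \leq 10^{9}\log G_r$. Also $\frac{3}{2}\log 3-0.911<0.736918434$ and
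$39\log 10>89.8008$, which more than covers the rounding in the final comparison.
Hence an empty output proves \eqref{eq:check}, and with it part~(b).

\begin{remark}
As stated in the introduction, we have not run this program. However, the same
numbers were computed in another way in \cite[proof of Lemma~5.1(b)]{Vout1}, and the
maximum reported there implies \eqref{eq:check}. Here is the translation.

Put $\beta_r=\binom{r-1/3}{r}$, so that Voutier's polynomial is $X_r/\beta_r$. For
$d=3/2$ he evaluates $3^{3r/2}D_r/N_r$. His value of $D_r$ is the product of $p$
over the prime powers $n=p^{i}\equiv 2 \bmod 3$ with
$(n+1)/3 \leq \bar{r} \leq (2n-4)/3$. His $N_r$ is a power of $\sqrt{3}$ dividing
the numerators of the coefficients when $a-b$ is replaced by $3\sqrt{3}$ times a
variable.

For $p \neq 3$, the valuation $v_p(\beta_r)$ counts the powers $n\equiv 2 \bmod 3$
of $p$ with $\bar{r}\geq (n+1)/3$ and the powers $n \equiv 1 \bmod 3$ with
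$\bar{r} \geq (2n+1)/3$. So $D_r$ is the part of $\beta_r/G_r$ prime to $3$. At
$p=3$, Lemma~\ref{lem:div} is an equality when $k$ is obtained from $r$ by changing
each ternary digit $1$ to $0$. So $v_3(N_r) \leq v_3(G_r/\beta_r)$. His quantity is
therefore at least $\beta_rH_r$, and he found it to be less than
$1.161\cdot 10^{39}e^{0.911r}$ for all $r \leq 2\cdot 10^{8}$.

Since $\beta_r=\prod_{j\leq r}(1-1/(3j)) \geq \frac{2}{3}r^{-1/3}$, this gives
$H_r<1.75\cdot 10^{39}r^{1/3}e^{0.911r}$. That implies \eqref{eq:check} for $r>120$,
with room for the roundings in the program. For $r \leq 120$ the right-hand side of
\eqref{eq:check} is negative.

At $r=19946$, where his maximum occurs, his figures leave a factor of only about $3$
to spare in (b). We therefore do not expect a general estimate such as \eqref{eq:F}
to replace the check.
\end{remark}

\section{Analytic Properties of Hypergeometric Polynomials}

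From now on we assume that $E>1$, and write
\[
\alpha=(a/b)^{1/3}, \quad U=\left(\sqrt{a}+\sqrt{b}\right)^{2}, \quad
V=\left(\sqrt{a}-\sqrt{b}\right)^{2}, \quad \rho=\sqrt{V/U}.
\]
Since $3^{d} \leq a-b=V/\rho=\rho U$, we have $\rho<\rho E \leq e^{-0.911}<0.403$.
Hence
\begin{equation}
\label{eq:ranges}
\frac{4\sqrt{ab}}{U}=1-\rho^{2}>0.837, \qquad
\frac{U}{b}=\frac{4}{(1-\rho)^{2}}<11.23, \qquad
\frac{\sqrt{V}}{(ab)^{1/4}}=\frac{2\rho}{\sqrt{1-\rho^{2}}}<2.19\rho.
\end{equation}

We begin with a form of the classical integral for the remainder
$R_r=\alpha Y_r-X_r$.

\begin{lemma}
\label{lem:remainder}
Let $\phi(t)=(a-t)(t-b)/t$. For $r \geq 0$,
\begin{equation}
\label{eq:integral}
R_r=\frac{\sqrt{3}}{2\pi}\int_{b}^{a}\phi(t)^{r}
\left(\frac{a-t}{t-b}\right)^{1/3}\frac{dt}{t}.
\end{equation}
Moreover, $Y_r>0$ and $X_r/Y_r \neq X_{r+1}/Y_{r+1}$.
\end{lemma}

\begin{proof}
With the principal cube root, the function
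\[
f(z)=\frac{(z-a)^{r}(z-b)^{r}}{z^{r+1}}\left(\frac{z-a}{z-b}\right)^{1/3}
\]
is holomorphic away from $0$ and $[b,a]$. Near infinity it equals
$z^{r-1}(1-a/z)^{r+1/3}(1-b/z)^{r-1/3}$, in which the coefficient of $1/z$ is
$(-1)^{r}X_r$. Near $0$ it equals
$\alpha(ab)^{r}z^{-r-1}(1-z/a)^{r+1/3}(1-z/b)^{r-1/3}$, whose residue is
$(-1)^{r}\alpha Y_r$. On the upper and lower sides of $[b,a]$ it is
$(-1)^{r}e^{\pm \pi i/3}$ times the integrand in \eqref{eq:integral}. The residue
theorem now gives \eqref{eq:integral}.

On $[b,a]$ we have $0 \leq \phi(t)=V-\bigl(\sqrt{t}-\sqrt{ab/t}\,\bigr)^{2} \leq V$,
so $0<R_{r+1} \leq VR_r$. The terms of the second sum in \eqref{eq:expand} are
positive, and $\binom{r+2/3}{k+1} \geq \frac{2}{3}\binom{r-1/3}{k}$ for $k \leq r$.
Hence $Y_r>0$ and $Y_{r+1} \geq \frac{2}{3}(a-b)Y_r>VY_r$. Thus
$\alpha-X_r/Y_r=R_r/Y_r$ is strictly decreasing in $r$.
\end{proof}

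\begin{lemma}
\label{lem:bounds}
We have $Y_0=1$ and $0<R_0<2/E$. For $r \geq 1$,
\[
Y_r<\frac{2U^{r}}{\sqrt{r}} \quad\text{and}\quad 0<R_r<\frac{V^{r}}{E\sqrt{r}}.
\]
\end{lemma}

\begin{proof}
First, $R_0=\alpha-1 \leq (a-b)/(3b)=\rho U/(3b)<2/E$.

Let $r \geq 1$. By the first sum in \eqref{eq:expand}, $Y_r$ is at most the
coefficient of $z^{r}$ in $(1+az)^{r}(1+bz)^{r+1}$. For $z=e^{i\theta}/\sqrt{ab}$
with $|\theta|\leq\pi$, we have $|1+bz|<2$ and
\[
0<\frac{(1+az)(1+bz)}{z}=U-4\sqrt{ab}\,\sin^{2}(\theta/2)
\leq Ue^{-0.837\theta^{2}/\pi^{2}}.
\]
Cauchy's formula therefore gives
\[
Y_r \leq \frac{U^{r}}{\pi}\int_{-\infty}^{\infty}
e^{-0.837r\theta^{2}/\pi^{2}}\,d\theta
=U^{r}\sqrt{\frac{\pi}{0.837r}}<\frac{2U^{r}}{\sqrt{r}}.
\]

In \eqref{eq:integral}, substitute $\sqrt{t}-\sqrt{ab/t}=\sqrt{V}\sin\theta$ with
$|\theta|<\pi/2$. Then $\phi(t)=V\cos^{2}\theta$, and \eqref{eq:ranges} shows that
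\[
\frac{a-t}{t-b}=\frac{(a-t)^{2}}{t\phi(t)} \leq \frac{U}{b\cos^{2}\theta}
<\frac{2.24^{3}}{\cos^{2}\theta},
\qquad
\frac{1}{t}\frac{dt}{d\theta}=\frac{2\sqrt{V}\cos\theta}{\sqrt{t}+\sqrt{ab/t}}
<2.19\rho\cos\theta.
\]
Using $\cos\theta \leq e^{-\theta^{2}/2}$, we conclude that
\[
R_r<\frac{\sqrt{3}}{2\pi}\cdot 2.24\cdot 2.19\,\rho V^{r}
\int_{-\pi/2}^{\pi/2}\cos^{2r}\theta\,d\theta
<\frac{2.4\rho V^{r}}{\sqrt{r}}<\frac{V^{r}}{E\sqrt{r}}.
\qedhere
\]
\end{proof}

\section{A Diophantine Lemma}

The following argument is standard; compare \cite[Lemma~2.8]{CV}. Starting the
sequence at $r=0$, as in \cite{Vout2}, avoids any condition on $|q|$.

\begin{lemma}
\label{lem:dioph}
Let $\alpha$ be real, $B \geq 1$, $E,Q>1$ and $\kappa=\log Q/\log E$. Let $p_r$ and
$q_r>0$ be integers with $p_r/q_r \neq p_{r+1}/q_{r+1}$ for all $r \geq 0$. Let $p$
and $q \neq 0$ be integers, and suppose that
\begin{equation}
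\label{eq:hyp}
q_r \leq 2BQ^{r} \quad\text{and}\quad |q_r\alpha-p_r| \leq BE^{-r-1}
\end{equation}
for every $r \geq 0$ with $E^{r+1} \geq 2B|q|$. Then
\[
\left|\alpha-\frac{p}{q}\right|>\frac{1}{4BQ(2B)^{\kappa}|q|^{\kappa+1}}.
\]
\end{lemma}

\begin{proof}
Let $m \geq 0$ be minimal with $E^{m+1} \geq 2B|q|$. Then $E^{m}<2B|q|$, so
$Q^{m}<(2B|q|)^{\kappa}$. For at least one $r\in\{m,m+1\}$ we have
$p/q \neq p_r/q_r$, and then
\[
1 \leq |qp_r-pq_r| \leq q_r|q\alpha-p|+|q|\,|q_r\alpha-p_r|
\leq 2BQ^{m+1}|q\alpha-p|+\tfrac{1}{2}.
\]
Hence $|q\alpha-p| \geq 1/(4BQ^{m+1})$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:free}}

We apply Lemma~\ref{lem:dioph} to the integers \eqref{eq:pq}. By
Lemma~\ref{lem:remainder}, $q_r>0$ and consecutive fractions $p_r/q_r$ are distinct.

Let $B \geq 2$. By Lemma~\ref{lem:bounds}, \eqref{eq:hyp} holds for $r=0$. It also
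holds for each $r \geq 1$ such that
\begin{equation}
\label{eq:B}
H_r \leq B\sqrt{r}\,e^{0.911r},
\end{equation}
because then
\[
q_r \leq 3^{-dr}H_rY_r<2BQ^{r}
\quad\text{and}\quad
|q_r\alpha-p_r| \leq 3^{-dr}H_rR_r<BE^{-r-1}.
\]

Next, $Q/E=e^{1.822}3^{-2d}(a-b)^{2}>1$, so $\kappa>1$. Also $Q<4e^{0.911}a<10a$.
The constant in Lemma~\ref{lem:dioph} therefore satisfies
\[
4BQ(2B)^{\kappa}<4\cdot 5^{-\kappa}(10B)^{\kappa+1}a<(10B)^{\kappa+1}a.
\]

By Theorem~\ref{thm:H}(b), we may take $B=10^{39}$ in \eqref{eq:B} for all
$r \geq 1$. This proves Theorem~\ref{thm:main}.

For Corollary~\ref{cor:free} we use only Theorem~\ref{thm:H}(a). It allows
$B=10^{34999}$ for all $r \geq 1$, which gives the second assertion. If
$\log|q| \geq 1.2\cdot 10^{8}\log E$, then Lemma~\ref{lem:dioph} involves only
indices $r \geq 1.2\cdot 10^{8}$. For these it allows $B=10^{39}$, which gives the
first. \qed

\end{document}
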